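# Minimax rates for integrated volatility from rounded prices plus noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** A continuous Itô semimartingale is sampled $n$ times, perturbed by a centered noise of size $\eta$, and rounded to a grid of mesh $\alpha$. We determine the minimax risk for its integrated volatility, up to constants and for all $(n,\alpha,\eta)$. Under pure rounding and bounded characteristics, the rate is successively $n^{-1/2}$, $\alpha^{1/2}$, $n^{-1/4}$ and $\alpha$ as $\alpha$ increases. Hence the rate $\alpha\vee n^{-1/2}$, known for diffusions, fails for general Itô semimartingales. We show that it does hold, and is optimal, when the volatility is bounded away from zero and as regular as an Itô semimartingale. Our starting point is the pre-averaging method, with a window adapted to the bias of the noise.

## 1. Introduction

Financial prices are now recorded many times per second, and a basic use of these records is to estimate the integrated volatility over a day. Two distortions matter at such frequencies. The price is perturbed by a random error. It is also reported on a grid whose mesh, the tick, may exceed the typical move between two observations.

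The first distortion is well understood when the error is centered given the price. With $n$ observations the optimal rate is $n^{-1/4}$ [7]. It is reached by multi-scale estimators [21], realized kernels [1] and pre-averaging [8, 18]. Jacod, Podolskij and Vetter [9] made pre-averaging into a general method: one takes powers of weighted local averages of the increments, and subtracts an estimate of the contribution of the noise. Their centering hypothesis excludes pure rounding, and they note that no consistent estimator exists for a fixed tick. This leaves the question of how the best possible error depends on $n$ and on the tick $\alpha$ when the tick is small.

The available answers concern special models. Delattre and Jacod [4] and Delattre [3] study rounded Markov diffusions. Rosenbaum [20], whose work is the closest to ours, obtains the rate $\alpha\vee n^{-1/2}$ when the volatility is a smooth function of price and time; see also [14]. For a noise added before rounding, Li and Mykland [13] show that the two-scales estimator can converge to the wrong limit, and a filtering approach is proposed in [15]. Robert and Rosenbaum [19] allow a general volatility, but their data contain the times at which the latent price reaches given barriers. To our knowledge, the optimal rate for a general Itô semimartingale, sampled regularly and rounded, has remained unknown. This paper determines it.

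In detail, let $\Delta=1/n$ and $\lfloor x\rfloor_\alpha=\alpha\lfloor x/\alpha\rfloor$, with $\lfloor x\rfloor_0=x$. The data are
$$Z_i=\lfloor X_{i\Delta}+\chi_i\rfloor_\alpha,\qquad i=0,\dots,n,\tag{1.1}$$
where the $\chi_i$ are conditionally independent, centered and bounded by $\eta$. We prove the following, for all $n\ge1$ and $\alpha,\eta\in[0,1]$.

(i) If the drift and the volatility are only assumed bounded, as in the classes of Jacod and Reiss [10], the minimax risk is of exact order
$$\rho=\Delta^{1/2}+(\eta^2\Delta)^{1/4}+\alpha+\big(\alpha\wedge(\eta+\Delta^{1/2})\big)^{1/2}.\tag{1.2}$$

(ii) If the volatility is also bounded away from zero and $\frac12$-Hölder in conditional mean square, the exact order is
$$\rho'=\Delta^{1/2}+(\eta^2\Delta)^{1/4}+\alpha+(\alpha\wedge\eta)^{1/2}.\tag{1.3}$$

The last terms come from a simple balance. Pre-averaging over a window of length $h$ has a stochastic error $\sqrt h$. It removes a centered noise, but turns a bias of size $a$ into an error $a/\sqrt h$, so the best choice gives $\sqrt a$. The difficulty is to find the effective bias of rounding. Under pure rounding, we show that an irregular volatility can hide a bias of order $\alpha\wedge\Delta^{1/2}$ without changing the law of the data, and that it cannot hide more.

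Section 2 gives the hypotheses. Section 3 presents the estimators and Section 4 the minimax theorems. All proofs are in Section 5.

## 2. The setting

The latent price is defined on a filtered space $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,1]},\mathbb P)$ carrying a Brownian motion $W$:
$$X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s,\qquad \sigma_t\ge0.\tag{2.1}$$
We put $c_t=\sigma_t^2$ and $X^n_i=X_{i\Delta}$. The quantity to estimate is $C=\int_0^1c_t\,dt$. A constant $A\ge2$ is fixed throughout, and $K$ denotes a positive constant depending only on $A$.

**Hypothesis (H).** The processes $b$ and $\sigma$ are progressively measurable, with $|b_t|\le A$ and $c_t\le A$.

**Hypothesis (K).** We have (H), together with $c_t\ge1/A$ and $\mathbb E((c_t-c_s)^2\mid\mathcal F_s)\le A(t-s)$ for $s\le t$.

The last condition holds, for a suitable $A$, when $c$ is a bounded Itô semimartingale with bounded characteristics. Leverage and volatility jumps are allowed. For the noise we use the structure of [9].

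**Hypothesis (N-$\eta$).** The variables $\chi_i$ are defined on an extension of the space. Given $\mathcal F$, they are independent and centered. The conditional law of $\chi_i$ is $\mathcal F_{i\Delta}$-measurable, and $|\chi_i|\le\eta$.

We write (N$_2$-$\eta$) for the same hypothesis with the last bound replaced by $\mathbb E(\chi_i^2\mid\mathcal F)\le\eta^2$. In both cases $W$ remains a Brownian motion for the filtration $\mathcal H_t=\mathcal F_t\vee\sigma(\chi_i:i\Delta\le t)$.

**Example 2.1.** The case $\alpha=0$ of (1.1) is the usual model with centered noise. The case $\eta=0$ is pure rounding. When both parameters are positive, we have the contamination followed by rounding of [13].

The minimax risk is
$$R_n(\alpha,\eta)=\inf_{\widehat C}\ \sup\ \mathbb E|\widehat C-C|.$$
The infimum is over all functions of $(Z_0,\dots,Z_n)$, which may depend on $n,\alpha,\eta,A$. The supremum is over all models satisfying (H) and (N-$\eta$). We define $R'_n(\alpha,\eta)$ in the same way, with (K) in place of (H).

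Finally, we recall the pre-averaged variables of [9]. Take an integer $3\le k\le n$ and $g(x)=x\wedge(1-x)$. Put $g_j=g(j/k)$ and $g'_j=g_j-g_{j-1}$. For a sequence $Y_0,\dots,Y_n$, write $\nabla_iY=Y_i-Y_{i-1}$ and
$$\overline Y_i=\sum_{j=1}^{k-1}g_j\nabla_{i+j}Y=-\sum_{j=1}^kg'_jY_{i+j-1},\qquad \widehat Y_i=\sum_{j=1}^k(g'_j\nabla_{i+j}Y)^2.$$
The bias-corrected statistic is
$$V_k(Y)=\frac1{\psi_k}\sum_{i=0}^{n-k}\Big(\overline Y_i^{\,2}-\tfrac12\widehat Y_i\Big),\qquad \psi_k=\sum_{j=1}^k\big(g_j^2-\tfrac12g_j'^2\big)=\sum_{j=1}^kg_jg_{j-1}.\tag{2.2}$$
Note that $|g'_j|\le1/k$ and $\psi_k\ge k/K$.

## 3. Results: The estimators

### 3.1. Pre-averaging with a biased noise

The first result removes the centering hypothesis from pre-averaging.

**Theorem 3.1.** *Assume (H) and (N$_2$-$\eta$). Let $Y_i=X^n_i+\chi_i+\gamma_i$, where the $\gamma_i$ are arbitrary random variables with $\mathbb E\gamma_i^2\le a^2$. If $h=k\Delta$ satisfies $h\ge a\vee\eta\Delta^{1/2}$, then*
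$$\mathbb E|V_k(Y)-C|\le K\sqrt h.$$

The $\gamma_i$ may depend on the whole path and on the noise. For the data (1.1) we can take $a=\alpha$. With the smallest admissible $k$, this gives
$$\mathbb E|V_k(Z)-C|\le K\big(\Delta^{1/2}+(\eta^2\Delta)^{1/4}+\alpha^{1/2}\big).\tag{3.1}$$
For $n\le2$, the estimator $0$ satisfies the same bound.

### 3.2. Large ticks

When $a:=\eta+\Delta^{1/2}$ is smaller than $\alpha$, the bias can be reduced from $\alpha$ to $a$. Just after a change of the observed price, the latent price is close to a known grid point. We therefore use windows that end at price changes, and measure their length in price. These two devices come from [19] and [6], where the hitting times themselves are observed.

Put $\lambda=\alpha(3+\lceil\sqrt a/\alpha\rceil)$. Let $T_0=0$ and
$$T_{j+1}=\min\{i>T_j:|Z_i-Z_{T_j}|\ge\lambda\},$$
and let $T_J$ be the last of these indices in $\{0,\dots,n\}$. Set $G_0=Z_0$. For $j\ge1$, set $G_j=Z_{T_j}$ if $Z_{T_j}>Z_{T_{j-1}}$, and $G_j=Z_{T_j}+\alpha$ otherwise. The estimator is
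$$\widetilde C=\sum_{j=1}^J(G_j-G_{j-1})^2.$$

**Theorem 3.2.** *Assume (H) and $a=\eta+\Delta^{1/2}\le\alpha\le1$. Suppose that $|\chi_i|\le\eta$ and that $W$ is an $(\mathcal H_t)$-Brownian motion. Then*
$$\mathbb E|\widetilde C-C|\le K(\alpha+\sqrt a).$$

The noise need not be centered here. We can therefore treat an unbounded noise, such as a Gaussian one, by first pre-averaging with medians, as in [17].

**Corollary 3.3.** *Under (H) and (N$_2$-$\eta$), with $n\ge2$ and $\alpha,\eta\in[0,1]$, there is an estimator whose risk is at most*
$$K\Big(\Delta^{1/2}+(\eta^2\Delta)^{1/4}+\alpha+\big(\alpha\wedge(\eta+\Delta^{1/2}\log n)\big)^{1/2}\Big).$$

### 3.3. Regular volatility

Under (K), the effect of rounding on a local average is an explicit function of the volatility, and it can be corrected. We use cosines of increments as in [12], and invert block by block as in [11].

Suppose that $\eta<\alpha\le1$. Let $\delta=m\Delta$ be the smallest multiple of $\Delta$ with $\delta\ge\alpha^2\vee\eta$. With $\iota=\sqrt{-1}$, put
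$$v=\delta^{-1/2},\qquad v_l=v+\frac{2\pi l}\alpha,\qquad h_l=\int_0^1e^{-\iota\alpha v_ly}\,dy,\qquad \Psi(c)=\sum_{l\in\mathbb Z}|h_l|^2e^{-v_l^2c\delta/2}.$$
The function $\Psi$ is strictly decreasing. Let $\Lambda$ be its inverse on $\Psi([1/A,A])$, extended to a $C^1$ function on $\mathbb R$ that is affine on each side of this interval. With $k=\lceil v\rceil$ and $B_j=\{jk+1,\dots,(j+1)k\}$, set
$$\check C=k\delta\sum_{j=0}^{\lfloor1/(k\delta)\rfloor-1}\Lambda\Big(\frac1k\sum_{i\in B_j}\cos\big(v(Z_{im}-Z_{(i-1)m})\big)\Big).$$

**Theorem 3.4.** *Assume (K) and $|\chi_i|\le\eta<\alpha\le1$. Then*
$$\mathbb E|\check C-C|\le K\sqrt\delta\le K(\Delta^{1/2}+\alpha+\eta^{1/2}).$$

## 4. Results: The minimax rates

### 4.1. Bounded volatility

**Theorem 4.1.** *For all $n\ge1$ and $\alpha,\eta\in[0,1]$, with $\rho$ given by (1.2),*
$$K^{-1}\rho\le R_n(\alpha,\eta)\le K\rho.$$
*The upper bound is attained by pre-averaging when $\alpha\le\eta+\Delta^{1/2}$, and by $\widetilde C$ otherwise.*

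### 4.2. Regular volatility

**Theorem 4.2.** *For all $n\ge1$ and $\alpha,\eta\in[0,1]$, with $\rho'$ given by (1.3),*
$$K^{-1}\rho'\le R'_n(\alpha,\eta)\le K\rho'.$$

For pure rounding, the two theorems give the following orders.

| Tick | Under (H) | Under (K) |
|---|---|---|
| $\alpha\le n^{-1}$ | $n^{-1/2}$ | $n^{-1/2}$ |
| $n^{-1}\le\alpha\le n^{-1/2}$ | $\alpha^{1/2}$ | $n^{-1/2}$ |
| $n^{-1/2}\le\alpha\le n^{-1/4}$ | $n^{-1/4}$ | $\alpha$ |
| $n^{-1/4}\le\alpha\le1$ | $\alpha$ | $\alpha$ |

The last column extends the rate of [20] to general stochastic volatility and shows that it is optimal. The middle column shows that it cannot be extended to (H). At the scaling $\alpha=n^{-1/2}$ considered in [4], rounding costs as much as an additive noise of size one.

**Remark 4.3.** A noise of known law can help. If the $\chi_i$ are i.i.d. uniform on $[-\alpha/2,\alpha/2]$, then $Z_i+\alpha/2-X^n_i$ is conditionally centered; compare Example 2.1 of [9]. Theorem 3.1 with $a=0$ then gives the rate $\Delta^{1/2}+(\alpha^2\Delta)^{1/4}$ under (H). For $\alpha=n^{-1/2}$ this is $n^{-1/2}$, against $n^{-1/4}$ without noise. There is no conflict with Theorem 4.1, where the law of the noise is unknown and may be degenerate.

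**Remark 4.4.** The lower bound $(\alpha\wedge\eta)^{1/2}$ uses a noise whose conditional law depends on the path, as allowed in [9]. We do not claim it for i.i.d. noise. The lower bound $(\alpha\wedge\Delta^{1/2})^{1/2}$ uses a volatility that is irregular and comes close to zero. We do not determine the rates for classes between (H) and (K), and we do not treat price jumps.

## 5. The proofs

The arguments rest on four ideas.

- The statistic (2.2) is a difference of two nonnegative quadratic forms, so a bias is controlled by the Cauchy–Schwarz inequality.
- Under (H), the overshoot of a level between two observations has size $\Delta^{1/2}$, however rarely the level is crossed.
- Under (K), the fractional part of $X/\alpha$ quickly forgets its past.
- For the lower bounds, we add to the price a small process that is correlated with its recent increments, and hide this process from the observer.

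### 5.1. Proof of Theorem 3.1

We use repeatedly that $n/k=1/h$, $h\le1$ and $\eta^2\Delta\le h^2$.

*Step 1: the signal.* Expanding the squares gives
$$V_k(X^n)=\sum_lw_l(\nabla_lX^n)^2+\sum_l\nabla_lX^n\sum_{l-k<m<l}w_{lm}\nabla_mX^n.$$
The weights are deterministic and bounded by $K$. By the definition of $\psi_k$, we have $w_l=1$ for $k\le l\le n-k+1$. Itô's formula then yields
$$V_k(X^n)=\sum_lw_l\int_{(l-1)\Delta}^{l\Delta}c_t\,dt+\int_0^1\Phi_t\,dX_t,$$
where $\Phi_t$ is the integral of a bounded deterministic function against $X$ over an interval of length at most $h$ ending at $t$. Thus $\mathbb E\Phi_t^2\le Kh$. The first term differs from $C$ by at most $Kh$, so $\mathbb E|V_k(X^n)-C|\le K\sqrt h$.

*Step 2: the centered noise.* We have
$$V_k(X^n+\chi)-V_k(X^n)=\sum_l\beta_l\chi_l+\sum_l\kappa_l\chi_l^2+\sum_{0<m-l\le k}\kappa_{lm}\chi_l\chi_m.$$
The $\beta_l$ are $\mathcal F$-measurable, and $\mathbb E\beta_l^2\le Kh/k^2$ because $\mathbb E(\overline{X^n_i})^2\le Kh$. The $\kappa_l$ and $\kappa_{lm}$ are deterministic and bounded by $K/k^2$. The correction $-\frac12\widehat Y_i$ makes $\kappa_l=0$ for $k\le l\le n-k$.

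By conditional independence, the first and third sums have second moments at most
$$Kn\eta^2h/k^2=K\eta^2\Delta/h\le Kh,\qquad Kn\eta^4/k^3=K\eta^4\Delta^2/h^3\le Kh.$$
The second sum has $L^1$-norm at most $K\eta^2/k\le Kh$.

*Step 3: the bias.* Write $V_k=Q_1-\frac12Q_2$, with $Q_1(Y)=\psi_k^{-1}\sum_i\overline Y_i^{\,2}$ and $Q_2(Y)=\psi_k^{-1}\sum_i\widehat Y_i$. Both forms are nonnegative, and
$$\mathbb EQ_1(X^n+\chi)\le K\frac nk\Big(h+\frac{\eta^2}k\Big)\le K,\qquad \mathbb EQ_2(X^n+\chi)\le K\frac n{k^2}(\Delta+\eta^2)\le K.$$
Since $\sum_j|g'_j|\le1$, we also have $\mathbb EQ_r(\gamma)\le Kna^2/k\le Kh$ for $r=1,2$. Hence$$\mathbb E|Q_r(Y)-Q_r(X^n+\chi)|\le\mathbb EQ_r(\gamma)+2\big(\mathbb EQ_r(\gamma)\,\mathbb EQ_r(X^n+\chi)\big)^{1/2}\le K\sqrt h.$$
The three steps prove the theorem. ∎

### 5.2. An overshoot inequality

Bounding an overshoot by the largest increment would cost a logarithm. The next lemma, an analogue of Lorden's inequality [16], avoids this loss.

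**Lemma 5.1.** *Assume (H), and let $\ell$ be $\mathcal H_s$-measurable with $X_s\le\ell$. Then*
$$\mathbb E\big(((X_{s+\Delta}-\ell)^+)^2\mid\mathcal H_s\big)\le K\Delta\,\mathbb P(X_{s+\Delta}>\ell\mid\mathcal H_s).$$

*Proof.* We argue conditionally on $\mathcal H_s$. Let $M_t=X_s-\ell-A\Delta+\int_s^t\sigma_u\,dW_u$. Then $M_s\le0$, and $M_t\le X_t-\ell\le M_t+2A\Delta$ on $[s,s+\Delta]$. Put
$$d=\sqrt{A\Delta},\qquad p=\mathbb P(M_{s+\Delta}>0),\qquad q=\mathbb E\big((M_{s+\Delta}-d)^+\big)^2.$$
Itô's formula, Markov's inequality and the submartingale property of $M^+$ give
$$q\le A\int_s^{s+\Delta}\mathbb P(M_t>d)\,dt\le d\,\mathbb EM_{s+\Delta}^+\le d\sqrt{qp}+d^2p.$$
Therefore $q\le3d^2p$. We conclude with $p\le\mathbb P(X_{s+\Delta}>\ell)$ and
$$(X_{s+\Delta}-\ell)^+\le(M_{s+\Delta}-d)^++(d+2A\Delta)1_{\{X_{s+\Delta}>\ell\}}.\qquad∎$$

### 5.3. Proofs of Theorem 3.2 and Corollary 3.3

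*Proof of Theorem 3.2.* Note that $4\alpha\le\lambda\le4\alpha+\sqrt a\le5$ and $\Delta\le a\le\lambda^2$.

*Step 1.* Let $S=\sum_{j=1}^J(X^n_{T_j}-X^n_{T_{j-1}})^2$, and let $\tau(t)$ be the largest time $T_j\Delta$ not exceeding $t$. By construction,
$$|X^n_i-X_{\tau(i\Delta)}|\le\lambda+\alpha+2\eta\le2\lambda$$
for all $i$. Hence $\mathbb E(X_t-X_{\tau(t)})^2\le K\lambda^2$ for all $t$. Itô's formula gives
$$S+(X_1-X_{\tau(1)})^2-C=2\int_0^1(X_t-X_{\tau(t)})\,dX_t,$$
so $\mathbb E|S-C|\le K\lambda$ and $\mathbb ES\le K$. Every term of $S$ is at least $(\lambda-3\alpha)^2\ge\lambda^2/16$. It follows that $\mathbb EJ\le K/\lambda^2$.

*Step 2.* For $i\ge1$, let $T$ be the last $T_j$ with $T_j\le i-1$, and put $\ell_i^-=Z_T-\lambda+\alpha$ and $\ell_i^+=Z_T+\lambda$. These grid points are $\mathcal H_{(i-1)\Delta}$-measurable, and $X^n_{i-1}+\chi_{i-1}\in[\ell_i^-,\ell_i^+)$. The index $i$ is one of the $T_j$ exactly when $X^n_i+\chi_i\notin[\ell_i^-,\ell_i^+)$.

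Let $d_i$ be the distance from $X^n_i$ to $[\ell_i^--\eta,\ell_i^++\eta]$. This interval contains $X^n_{i-1}$. Lemma 5.1, applied to $X$ and to $-X$, gives $\mathbb Ed_i^2\le K\Delta\,\mathbb P(d_i>0)$. If $d_i>0$, then $i$ is one of the $T_j$. Thus
$$\mathbb E\sum_id_i^2\le K\Delta\,\mathbb EJ.$$

When $i=T_j$ with $j\ge1$, the point $G_j$ lies between $X^n_i+\chi_i$ and the endpoint $\ell_i^\pm$ that was crossed. Hence $|G_j-X^n_i|\le d_i+\eta$. We also have $|G_0-X_0|\le\lambda$. So $O=\sum_{j=0}^J(G_j-X^n_{T_j})^2$ satisfies
$$\mathbb EO\le\lambda^2+K(\eta^2+\Delta)/\lambda^2\le K\lambda^2.$$
Finally, $|\widetilde C-S|\le4O+4\sqrt{OS}$, and the right side has expectation at most $K\lambda$. ∎

*Proof of Corollary 3.3.* Let $m$ be the smallest odd integer with $m\ge3\log_2n$. Put $\eta'=4\eta+K_0\Delta^{1/2}\log n$, where $K_0$ depends only on $A$ and is large enough for the estimates below; in particular $\sqrt{m\Delta}\le\eta'$. If $\alpha\le2\eta'$, use (3.1).

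Otherwise, split the observations into consecutive blocks of $m$, and take the median in each block. Rounding is monotone, so the $j$th median equals $\lfloor X_{jm\Delta}+\chi'_j\rfloor_\alpha$, where $\chi'_j$ is $\mathcal H_{jm\Delta}$-measurable.

By Chebyshev's inequality and conditional independence, the probability that $|\chi_i|>4\eta$ for half of a block is at most $2^m16^{-m/2}\le n^{-3}$. By the exponential martingale inequality, $X$ oscillates by more than $K_0\Delta^{1/2}\log n$ over a block with probability at most $Kn^{-3}$. Thus all $|\chi'_j|\le\eta'$, except on a set of probability at most $Kn^{-2}$.

Apply Theorem 3.2, whose proof works on any subinterval of $[0,1]$, with step $m\Delta$ and with the $\chi'_j$ truncated at $\pm\eta'$. The two ends of $[0,1]$ contribute at most $2Am\Delta$. After projecting the estimator on $[0,A]$, the exceptional set contributes at most $Kn^{-2}$. The risk is therefore at most $K(\alpha+\sqrt{\eta'})$. ∎

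### 5.4. Proof of Theorem 3.4

For a $C^1$ function $f:[1/A,A]\to\mathbb C$, write $\|f\|=\sup|f|+\sup|f'|$. The next lemma freezes the volatility over a time that depends on the frequency, as in [5]. Iterating this step makes the bound uniform in $t-s$.

**Lemma 5.2.** *Under (K), for $|u|\ge1$ and $s\le t$,*
$$\Big|\mathbb E\big(f(c_t)e^{\iota uX_t}\mid\mathcal F_s\big)-f(c_s)e^{\iota uX_s-u^2c_s(t-s)/2}\Big|\le K\|f\|/|u|.$$

*Proof.* First let $t-s\le u^{-2}$. Conditionally on $\mathcal F_s$, both $|c_t-c_s|$ and $|u|\,|X_t-X_s-\sigma_s(W_t-W_s)|$ have expectation at most $K/|u|$. This proves the claim in this case.

Otherwise, divide $[s,t]$ into equal steps of length $\varepsilon$ with $u^2\varepsilon\in[\frac12,1]$. Starting from $t$, apply the first case successively to the functions $f_j(c)=f(c)e^{-ju^2c\varepsilon/2}$, $j=0,1,\dots$. The errors are summable because $\|f_j\|\le(1+j)e^{-j/(4A)}\|f\|$. ∎

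We now prove the theorem. Put $t_i=i\delta$ and $Z^\circ_i=\lfloor X_{t_i}\rfloor_\alpha$. Since $v\alpha\le1$,
$$|v_l|\ge v(1+|l|),\qquad |h_l|\le(1+|l|)^{-1},\qquad |h_0|\ge\tfrac12.$$
Consequently $\Psi'\le-1/K$ and $|\Psi'|+|\Psi''|\le K$ on $[1/A,A]$. So $\Lambda'$ is bounded and Lipschitz, with constants at most $K$.

*Step 1: removal of the noise.* Let $t\ge\delta$ and $N\ge1$. The Fejér kernel of order $N$ is at least $4N/\pi^2$ on $[-1/(2N),1/(2N)]$. Hence Lemma 5.2 gives
$$\mathbb P\Big(\operatorname{dist}(X_t,\alpha\mathbb Z)\le\frac\alpha{2N}\Big)\le\frac KN\sum_{|l|<N}\big|\mathbb Ee^{2\pi\iota lX_t/\alpha}\big|\le\frac KN(1+\alpha\log N).$$
In particular, $X_t\notin\alpha\mathbb Z$ almost surely.

If $0<\eta\le\alpha/2$, the choice $N=\lfloor\alpha/(2\eta)\rfloor$ shows that
$$\mathbb E|Z_{im}-Z_i^\circ|\le K(\eta+\alpha^2)\le K\delta\qquad(i\ge1).$$
This bound is immediate for the other values of $\eta$. Replacing each $Z_{im}$ by $Z^\circ_i$ thus changes $\check C$ by at most $K(\delta+v\delta)\le K\sqrt\delta$ in $L^1$. We make this replacement from now on.

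*Step 2: conditional means.* Let $\zeta_i=\cos(v(Z^\circ_i-Z^\circ_{i-1}))-\Psi(c_{t_{i-1}})$. We claim that
$$|\mathbb E(\zeta_i\mid\mathcal F_{t_{i-p}})|\le K\big(e^{-p/K}+\sqrt\delta\big),\qquad1\le p\le i.\tag{5.1}$$
Since $\zeta_i$ is bounded, we may take $p\ge2$.

We use the Fourier expansion $e^{\iota v\lfloor x\rfloor_\alpha}=\sum_lh_le^{\iota v_lx}$. Its Fejér means are bounded and converge off the grid, which by Step 1 justifies taking expectations term by term. Lemma 5.2 and the bound $\sum_l|h_l|/|v_l|\le K\sqrt\delta$ give
$$\Big|\mathbb E\big(e^{\iota v(Z^\circ_i-Z^\circ_{i-1})}\mid\mathcal F_{t_{i-1}}\big)-F(X_{t_{i-1}},c_{t_{i-1}})\Big|\le K\sqrt\delta,$$
where
$$F(x,c)=e^{-\iota v\lfloor x\rfloor_\alpha}\sum_lh_le^{\iota v_lx-v_l^2c\delta/2}.$$

The function $F$ is bounded, $\alpha$-periodic in $x$, and continuous off the grid. Its Fourier coefficients are
$$F_q(c)=\sum_l\overline{h_{l-q}}\,h_l\,e^{-v_l^2c\delta/2}.$$
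Thus $F_0=\Psi$ and $\|F_q\|\le K/(1+|q|)$. For $q\ne0$, Lemma 5.2 with $u=2\pi q/\alpha$ yields
$$\Big|\mathbb E\big(F_q(c_{t_{i-1}})e^{\iota uX_{t_{i-1}}}\mid\mathcal F_{t_{i-p}}\big)\Big|\le\frac K{|q|}\Big(e^{-q^2(p-1)/A}+\frac\alpha{|q|}\Big).$$
Summing over $q\ne0$ and using $\alpha\le\sqrt\delta$, we obtain (5.1).

*Step 3: inversion.* Put $s_j=t_{jk}$. Let $\bar\zeta_j$, $\bar c_j$ and $w_j$ be the averages over $i\in B_j$ of $\zeta_i$, $c_{t_{i-1}}$ and $(c_{t_{i-1}}-c_{s_j})^2$. Since $k\asymp\delta^{-1/2}$, (5.1) and (K) give
$$|\mathbb E(\bar\zeta_j\mid\mathcal F_{s_j})|\le K\sqrt\delta,\qquad\mathbb E\bar\zeta_j^2\le K\sqrt\delta,\qquad\mathbb Ew_j\le K\sqrt\delta.$$
By Taylor's formula for $\Psi$ and $\Lambda$, the $j$th summand of $\check C$ equals
$$\bar c_j+\bar\zeta_j/\Psi'(c_{s_j})+r_j,\qquad|r_j|\le K(w_j+\bar\zeta_j^2).$$

By (K), $\mathbb E|k\delta\sum_j\bar c_j-C|\le K\sqrt\delta$. The $r_j$ and the conditional means of the middle terms also contribute at most $K\sqrt\delta$. What remains is a sum of martingale differences, with second moment at most $Kk\delta\sqrt\delta\le K\delta$. ∎

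### 5.5. Lower bounds under (K)

We first construct a perturbation of size $\lambda^2$ that changes the integrated volatility by an amount of order $\lambda$. Here $W_0=0$.

**Lemma 5.3.** *There is a universal $\kappa_0>0$ with the following property. For each $\lambda\in(0,\frac12]$, there is a process $D$ adapted to $W$ such that:*

*(a) $W+D$ satisfies (K);*

*(b) $|D_t|\le\lambda^2/4$, and $D_t=0$ when $\operatorname{dist}(W_t,\lambda\mathbb Z)\le\lambda/4$;*

*(c) the integrated volatility $C^D$ of $W+D$ satisfies $\mathbb EC^D\ge1+\kappa_0\lambda$.*

*Proof.* Fix a smooth odd function $\phi\not\equiv0$ that is nonnegative on $[0,1]$ and supported in $\{\frac14\le|u|\le\frac34\}$. Choose it so that $\phi$ and its first three derivatives are bounded by $\frac14$.

Let $\tau_0=0$, and let $\tau_{j+1}$ be the first time after $\tau_j$ at which $|W_t-W_{\tau_j}|=\lambda$. Put $U_t=(W_t-W_{\tau_j})/\lambda$ on $[\tau_j,\tau_{j+1})$, and $D_t=\lambda^2\phi(U_t)$. This process is continuous and satisfies (b).

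By Itô's formula, $W+D$ has drift $\frac12\phi''(U_t)$ and volatility $\sigma_t=1+\lambda\phi'(U_t)\in[\frac78,\frac98]$. Moreover,
$$\mathbb E((\sigma_t-\sigma_s)^2\mid\mathcal F_s)\le(t-s)/4.$$
For $t-s\ge\lambda^2$, this follows from $|\sigma_t-\sigma_s|\le\lambda/2$. For $t-s\le\lambda^2$, it follows from $d\sigma_t=\phi''(U_t)\,dW_t+\phi'''(U_t)\,dt/(2\lambda)$. This proves (a).

Let $H(u)=2\int_0^u\phi$, which is even and nonnegative, and let $\kappa_0=H(1)$. The process $\lambda^2(H(U_t)-\kappa_0U_t^2)$ is continuous, starts at $0$, and has drift $\phi'(U_t)-\kappa_0$. It is bounded below by $-\kappa_0\lambda^2$. Therefore $\mathbb E\int_0^1\phi'(U_t)\,dt\ge\frac34\kappa_0$. Since $\sigma_t^2\ge1+2\lambda\phi'(U_t)$, we obtain (c). ∎

Suppose that admissible noises can be attached to $W$ and to $W+D$ so that, given the path of $W$, the two laws of the data are within total variation distance $\frac12$. Both targets are functions of that path. Conditioning on it, we see that the two risks of any estimator add up to at least $\frac12\mathbb E|C^D-1|$. Hence
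$$R'_n(\alpha,\eta)\ge\kappa_0\lambda/4.\tag{5.2}$$

**Proposition 5.4.** *We have $R'_n(\alpha,\eta)\ge\rho'/K$.*

*Proof.* We treat the four terms of (1.3) separately, omitting any that vanish.

*The term $\alpha$.* Take zero noise and $\lambda=\alpha/2$. By (b), $W_t$ and $W_t+D_t$ always have the same rounded value, so (5.2) applies.

*The term $(\eta^2\Delta)^{1/4}$.* In both models, take i.i.d. noise with density $\eta^{-1}\cos^2(\pi x/(2\eta))$ on $[-\eta,\eta]$. The squared $L^2$-distance between the square roots of this density and of its translate by $y$ is at most $\pi^2y^2/(4\eta^2)$. Given $W$, the unrounded data of the two models are therefore within total variation distance $\pi\sqrt n\lambda^2/(8\eta)$. Apply (5.2) with $\lambda^2=\eta\Delta^{1/2}/4$.

*The term $(\alpha\wedge\eta)^{1/2}$.* Let $w=\lambda^2=(\alpha\wedge\eta)/4$. Attach to $W$ i.i.d. variables $\chi_i$, uniform on $[-w,w]$. Put
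$$f(y)=w\wedge\operatorname{dist}(y,\alpha\mathbb Z),\qquad\mu(x)=\mathbb Ef(x+\chi_0).$$
Since $2w\le\alpha$, we have $\mathbb P(f(x+\chi_0)>t)\ge1-t/w$ for $0\le t<w$, so $\mu\ge w/2$. Attach to $W+D$ the noise
$$\chi'_i=\chi_i-D_{i\Delta}+D_{i\Delta}\,\frac{f(W_{i\Delta}+\chi_i)}{\mu(W_{i\Delta})}.$$
These variables are conditionally independent, centered, and bounded by $2w\le\eta$, so (N-$\eta$) holds. The point $W_{i\Delta}+D_{i\Delta}+\chi'_i$ differs from $W_{i\Delta}+\chi_i$ by at most half the distance of the latter to the grid. The two sets of data coincide, and (5.2) applies.

*The term $\Delta^{1/2}$.* Take zero noise, and compare $W$ with $(1+\Delta^{1/2})^{1/2}W$. The Hellinger affinity of the unrounded samples is at least $(1-\frac1{4n})^{n/4}\ge(3/4)^{1/4}$. Their total variation distance thus stays away from $1$, while the targets differ by $\Delta^{1/2}$. ∎

### 5.6. A key lemma for pure rounding

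Without noise, the bias must be hidden in the position of the price inside its grid cell. We construct a price whose rounded values form a fixed random walk, while its mean position inside the cell follows the recent steps of that walk.

**Lemma 5.5.** *Let $\Delta\le\alpha\le\Delta^{1/2}/9$. There are two processes satisfying (H) for which $(\lfloor X^n_i\rfloor_\alpha)_{0\le i\le n}$ has the same law, and for which the values of $\mathbb EC$ differ by at least $\sqrt\alpha/600$.*

*Proof.* Put
$$L=\Big\lfloor\frac{\Delta^{1/2}}{3\alpha}\Big\rfloor,\qquad\kappa=\frac\Delta\alpha,\qquad r=\frac1{48}.$$
Then $L\ge3$, $L\ge\Delta^{1/2}/(4\alpha)$ and $\kappa\le1$. The two models correspond to $\theta=0$ and $\theta=r\sqrt{\kappa/2}$.

*Step 1: the sampled values.* We construct
$$x_i=\alpha\Big(\zeta_1+\dots+\zeta_i+U_i+\frac12\Big),\qquad\zeta_i\in\{-L,\dots,L\},\quad|U_i|<\frac12.$$
The rounded value of $x_i$ is then $\alpha(\zeta_1+\dots+\zeta_i)$. Start with $\xi_0=0$ and $U_0$ uniform on $(-\frac12,\frac12)$. Given the past up to index $i-1$, define
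$$V_{i-1}=U_{i-1}-\xi_{i-1},\qquad I_{i-1}=1_{\{|\xi_{i-1}|\le r\}},$$
$$e_i(z)=z+\theta I_{i-1}\operatorname{sgn}z,\qquad s_i=\frac1{2L+1}\sum_{|z|\le L}|e_i(z)|,$$
with $\operatorname{sgn}0=0$. Then perform the following three operations.

1. Draw $\zeta_i$, giving $z\in\{-L,\dots,L\}$ the probability $\dfrac1{2L+1}\Big(1+\dfrac{V_{i-1}\operatorname{sgn}z}{s_i}\Big)$.
2. Set $\xi_i=(1-\kappa)\xi_{i-1}+\theta I_{i-1}\operatorname{sgn}\zeta_i$.
3. Draw $U_i$ from the density $1+12\xi_iu$ on $(-\frac12,\frac12)$, whose mean is $\xi_i$.

By induction $|\xi_i|\le2r$, so the density in operation 3 is at least $\frac34$. Also $s_i\ge L/2\ge\frac32$ and $|V_{i-1}|\le\frac{13}{24}$, so the probabilities in operation 1 are at least $1/(2(2L+1))$. They sum to one by symmetry.

Since $e_i$ is odd, the conditional mean of $e_i(\zeta_i)$ given the past is $V_{i-1}$. The conditional mean of $V_i$ is zero. As $\alpha\kappa=\Delta$, we have
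$$x_i-x_{i-1}=-\Delta\xi_{i-1}+\alpha\big(e_i(\zeta_i)+V_i-V_{i-1}\big),\tag{5.3}$$
and the second term is a martingale difference.

*Step 2: the law of the data.* Let $\mathcal G_i=\sigma(\zeta_1,\dots,\zeta_i)$. The variables $\xi_i$ and $s_{i+1}$ are $\mathcal G_i$-measurable, and operation 3 gives $\mathbb E(V_i\mid\mathcal G_i)=0$. Conditioning the probabilities of operation 1 on $\mathcal G_{i-1}$ therefore gives $1/(2L+1)$. So the $\zeta_i$ are i.i.d. uniform on $\{-L,\dots,L\}$, for both values of $\theta$.

*Step 3: embedding in continuous time.* We use Bass's construction [2], in the filtration generated by $W$ and an independent $U_0$. Suppose that the chain has been constructed up to index $i-1$ and is $\mathcal F_{(i-1)\Delta}$-measurable.

The conditional law of $\zeta_i+U_i$ has a density at least $1/(3(2L+1))$ on $(-L-\frac12,L+\frac12)$. Let $T_i$ be its quantile function composed with the standard normal distribution function. This map is increasing, with Lipschitz constant at most $3(2L+1)/\sqrt{2\pi}\le3L$. Realize the next step as
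$$\zeta_i+U_i=T_i(N_i),\qquad N_i=(W_{i\Delta}-W_{(i-1)\Delta})/\sqrt\Delta.$$
For $t\in[(i-1)\Delta,i\Delta]$, put
$$X_t=\mathbb E(x_i\mid\mathcal F_t)+(i\Delta-t)\xi_{i-1}.$$
By (5.3), this defines a continuous process with $X^n_i=x_i$ for all $i$. It has the form (2.1), with
$$b_t=-\xi_{i-1},\qquad\sigma_t=\alpha\Delta^{-1/2}\,\mathbb E(T_i'(N_i)\mid\mathcal F_t)\in[0,1].$$
Thus (H) holds.

*Step 4: the integrated volatility.* Let $M=\alpha^{-1}\int_0^1\sigma_t\,dW_t$ and $S=\sum_{i=1}^ne_i(\zeta_i)$. Summing (5.3) gives $M+V_0=S+V_n$. The two terms on the left are orthogonal. So are the two on the right, because $S$ is $\mathcal G_n$-measurable.

By Step 2, the $e_i(\zeta_i)$ are $(\mathcal G_i)$-martingale differences. Moreover $\mathbb EV_0^2=\frac1{12}$ and $\mathbb EV_n^2=\frac1{12}-\mathbb E\xi_n^2$. Therefore
$$\alpha^{-2}\,\mathbb EC=\mathbb EM^2=\sum_{i=1}^n\mathbb Ee_i(\zeta_i)^2-\mathbb E\xi_n^2.\tag{5.4}$$

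Write $p_i=\mathbb P(I_{i-1}=1)$ and $\pi_0=\mathbb P(\zeta_1\ne0)$. Using Step 2 again,
$$\mathbb Ee_i(\zeta_i)^2=\mathbb E\zeta_1^2+\big(2\theta\,\mathbb E|\zeta_1|+\theta^2\pi_0\big)p_i,\qquad\mathbb E\xi_i^2=(1-\kappa)^2\,\mathbb E\xi_{i-1}^2+\theta^2\pi_0p_i.$$
The second identity has two consequences. First, $\mathbb E\xi_n^2\le\theta^2\pi_0\sum_ip_i$. Second, $\mathbb E\xi_i^2\le\theta^2/\kappa\le r^2/2$, whence $p_i\ge\frac12$.

Since $\mathbb E|\zeta_1|\ge L/2$, (5.4) now gives
$$\mathbb EC\ge n\alpha^2\big(\mathbb E\zeta_1^2+\theta L/2\big),$$
with equality when $\theta=0$. The difference between the two models is thus at least
$$\frac{n\alpha^2}2\cdot r\sqrt{\frac\Delta{2\alpha}}\cdot\frac{\Delta^{1/2}}{4\alpha}=\frac{r\sqrt\alpha}{8\sqrt2}\ge\frac{\sqrt\alpha}{600}.\qquad∎$$

### 5.7. Proofs of Theorems 4.1 and 4.2

*Upper bounds.* For Theorem 4.1, use (3.1) when $\alpha\le\eta+\Delta^{1/2}$, and Theorem 3.2 otherwise. For Theorem 4.2, use Theorem 3.4 when $\eta<\alpha$. When $\eta\ge\alpha$, we have $\rho'=\rho$ and $R'_n\le R_n$.

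*Lower bounds.* Proposition 5.4 gives the lower bound of Theorem 4.2, and also $R_n\ge R'_n\ge\rho'/K$. Since $\rho\le\rho'+(\alpha\wedge\Delta^{1/2})^{1/2}$, it remains to show that
$$R_n(\alpha,\eta)\ge K^{-1}(\alpha\wedge\Delta^{1/2})^{1/2}.\tag{5.5}$$

We may assume $\alpha>0$. Let $m$ be the smallest positive integer for which $\alpha'=\alpha/m\le\Delta^{1/2}/9$. Then $\alpha'\ge(\alpha\wedge\Delta^{1/2})/18$. If $\alpha'<\Delta$, then (5.5) follows from the bound $R_n\ge\Delta^{1/2}/K$.

Otherwise, apply Lemma 5.5 with tick $\alpha'$, and take zero noise. Since $\lfloor x\rfloor_\alpha$ is a function of $\lfloor x\rfloor_{\alpha'}$, the data have the same law in both models. Any estimator with finite risk then has the same expectation in both. One of its two risks is therefore at least $\sqrt{\alpha'}/1200$, which proves (5.5). ∎
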